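\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\scl{\mathrm{scl}}
\def\supp{\mathrm{supp}}
\def\Arm{\mathrm{A}}
\def\Crm{\mathrm{C}}
\def\Hcl{\mathcal H}

\title{Stable commutator length in special groups and special hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinitely many closed hyperbolic $3$-manifolds of bounded volume whose fundamental groups are compact special, without passing to finite covers. They carry integral chains whose stable commutator length (scl) is positive and tends to zero. This disproves the conjecture of Chen and Heuer that hyperbolic special groups have a uniform spectral gap for chains.

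The correct parameter is the dimension. We prove that the fundamental group of every compact special cube complex of dimension $d$ has a gap $1/(24d)$ for integral chains, and our manifolds show that this order is sharp.

Finally, we determine the gap for elements of every right-angled Coxeter group with a long opposite path, up to a universal factor. It is not uniform, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

An integral chain in a group $G$ is a finite formal sum of elements, which one may picture as a family of loops in a space with fundamental group $G$. Its \emph{stable commutator length} measures how efficiently multiples of this family bound surfaces. We say that $G$ has a \emph{spectral gap} $C>0$ for chains (or for elements) if no integral chain (or element) has stable commutator length in $(0,C)$.

A group is \emph{compact special} if it is the fundamental group of a compact cube complex that admits a local isometry to the Salvetti complex of a right-angled Artin group \cite{HW}. By Agol's theorem \cite{Agol}, every cubulated hyperbolic group, and so every closed hyperbolic $3$-manifold group, has a compact special subgroup of finite index. It is much less clear which of these groups are special themselves, or how large the index must be.

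Spectral gaps are a natural tool for this problem. Special groups have a uniform gap for elements, by Fern\'os--Forester--Tao \cite{FFT} and, with the sharp value $1/2$, by Heuer \cite{Heuer}. However, a loop lifts to a chain in a finite cover, so a bound on the index requires a gap for chains. Each hyperbolic group has such a gap \cite{CF}. Chen and Heuer \cite{CH} proved that each right-angled Artin group has one too, and that it can be arbitrarily small. Uniform gaps for chains are known for free groups, for closed hyperbolic $2$-orbifolds and for hyperbolic right-angled Coxeter groups; see \cite[Section 2.3 and Corollary 6.19]{CH} and \cite{CHorb}.

Chen and Heuer conjectured that a single gap for chains serves all hyperbolic special groups \cite[Conjecture 6.20]{CH}. Following a suggestion of Calegari, they proposed to use it to bound from below the degrees of special covers of hyperbolic $3$-manifolds, and they name this as the motivation for their work. We show that the conjecture fails, and that it fails for closed hyperbolic $3$-manifolds.

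\begin{theoremA}\label{thm:manifolds}
There is a compact $3$-manifold with toral boundary that has closed Dehn fillings $\widehat M_N$, $N\ge2$, with the following properties.
\begin{enumerate}
\item Each $\widehat M_N$ is orientable and hyperbolic. The volumes are bounded and the systoles tend to zero.
\item $\widehat M_N$ is homotopy equivalent to a compact special cube complex of dimension at most $N+6$.
\item $\pi_1(\widehat M_N)$ has an integral chain of stable commutator length $2/N$.
\end{enumerate}
\end{theoremA}

In particular, specialness survives an infinite sequence of longer and longer Dehn fillings, and a short geodesic does not force special covers to have large degree.

The dimensions in Theorem \ref{thm:manifolds} are not bounded. Our second result says that this is the only way in which the conjecture can fail.

\begin{theoremA}\label{thm:gap}
Let $G$ be the fundamental group of a compact special cube complex of dimension $d\ge1$, and let $c$ be an integral chain in $G$. Then either $c$ is equivalent to the zero chain, so that $\scl_G(c)=0$, or
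$$\scl_G(c)\ge\frac1{24d}.$$
\end{theoremA}

Equivalence of chains is recalled in Section \ref{subsec:scl}. The group need not be hyperbolic, and the bound does not depend on the number of cells or hyperplanes. For Salvetti complexes it recovers \cite[Corollary 6.22]{CH}. The general case does not follow from that one by monotonicity, because elements that are not conjugate in $G$ may become conjugate in the ambient Artin group. By Theorem \ref{thm:manifolds}, the best gap valid in all dimensions at most $d$ lies between $1/(24d)$ and $2/(d-6)$ for $d\ge 8$, even among closed hyperbolic $3$-manifold groups.

The index formula now gives the corrected form of the proposed bound on covers.

\begin{corollaryA}\label{cor:index}
Suppose that a subgroup of index $k$ in $G$ is the fundamental group of a compact special cube complex of dimension $d\ge 1$. Then every integral chain $c$ in $G$ with $\scl_G(c)>0$ satisfies
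$$k\cdot d\ge\frac1{24\,\scl_G(c)}.$$
\end{corollaryA}

\subsection{Special groups with high roots: overview of the proof}

Theorem \ref{thm:manifolds} rests on a family of one-relator groups.

\begin{theoremA}\label{thm:roots}
For every $N\ge2$, the hyperbolic group
$$G_N=\langle a,b,g\mid [a,b]=g^N\rangle$$
has a compact special subgroup $H_N$ of index $4$, and $H_N$ has an integral chain of stable commutator length $2/N$. The group $H_N$ is the fundamental group of a compact nonpositively curved square complex, but every compact special cube complex with this fundamental group has dimension at least $N/48$.
\end{theoremA}

Following \cite{CH}, the \emph{opposite path} $\Delta_m$ is the graph on $v_0,\dots,v_m$ in which $v_i$ and $v_j$ are adjacent when $|i-j|\ge2$. Our starting point is the mechanism behind the small chains of \cite[Section 6.3]{CH}. If $g=v_0\cdots v_m$ and $N\le m$, then $g^N$ is the product of a word without $v_m$ and a word without $v_0$.

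We turn these two words into two boundary curves of a pair of pants whose third boundary curve is $g^N$. Each of the two curves misses a hyperplane, which allows us to double along it and remain special. Doubling along both gives $H_N$. We then realize $H_N$ by a $3$-manifold whose boundary is divided into a number of cells independent of $N$, each again missing enough hyperplanes. This lets us apply Davis' reflection trick \cite{Davis} to the manifold and to the cube complex simultaneously.

For Theorem \ref{thm:gap} we use the scheme of \cite[Section 4]{CH}: either two axes in a tree have a long overlap, or a counting quasimorphism gives a lower bound. The new input is Lemma \ref{lem:antichain}, which controls the overlaps by the dimension.

\subsection{Elements of right-angled Coxeter groups}

For a finite graph $\Gamma$, let $\Delta(\Gamma)$ be the largest $m$ such that $\Delta_m$ is an induced subgraph. Chen and Heuer asked whether right-angled Coxeter groups $\Crm(\Gamma)$ have a uniform gap for elements, as Artin groups do \cite[Question 6.17]{CH}. The answer is no.

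\begin{theoremA}\label{thm:coxeter}
If $\Delta(\Gamma)\ge6$, then some element $g\in\Crm(\Gamma)$ satisfies
$$\frac1{12\Delta(\Gamma)+24}\le\scl_{\Crm(\Gamma)}(g)\le\frac1{\lfloor\Delta(\Gamma)/6\rfloor}.$$
\end{theoremA}

The left-hand side is a gap by \cite[Corollary 6.18]{CH}, so the optimal gap for elements has order $1/\Delta(\Gamma)$ for each such graph.

We have not determined the optimal constants in Theorems \ref{thm:gap} and \ref{thm:coxeter}. Nor do we know whether every cusped hyperbolic $3$-manifold has a finite cover with infinitely many closed special fillings.

\subsection{Organization}
Section \ref{sec:background} collects the facts that we use. Theorem \ref{thm:gap} and Corollary \ref{cor:index} are proved in Section \ref{sec:gap}, and Theorem \ref{thm:roots} in Section \ref{sec:roots}. Section \ref{sec:manifolds} contains the reflection construction and the proof of Theorem \ref{thm:manifolds}. Section \ref{sec:coxeter} proves Theorem \ref{thm:coxeter}.

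\section{Background}\label{sec:background}

\subsection{Stable commutator length}\label{subsec:scl}
Represent an integral chain $c$ in $G$ by loops in a $K(G,1)$. A compact oriented surface $S$ mapping to this space is \emph{admissible of degree} $n\ge 1$ if its boundary maps to the loops and covers each with total degree $n$. One defines
$$\scl_G(c)=\inf_S\frac{-\chi^-(S)}{2n},$$
where $\chi^-$ ignores spheres and discs. The value is $\infty$ if there is no admissible surface. This extends to a seminorm on real null-homologous chains. It does not increase under homomorphisms, so it is preserved by the inclusion of a retract \cite[Chapter 2]{Cal}.

As in \cite[Section 2.1]{CH}, two chains are \emph{equivalent} if their difference is a real linear combination of chains $g^n-n\cdot g$, chains $hgh^{-1}-g$, and chains $gh-g-h$ with $g,h$ commuting. Equivalent chains have the same stable commutator length.

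\begin{proposition}\label{prop:scl}\leavevmode
\begin{enumerate}
\item If $G'\le G$ has index $k$ and $c'$ is the integral chain formed by the full preimage of $c$ in the corresponding cover, then $\scl_{G'}(c')=k\cdot\scl_G(c)$.
\item If $\Sigma$ is a compact connected oriented surface with boundary and $\chi(\Sigma)<0$, then $\scl_{\pi_1\Sigma}(\partial\Sigma)=-\chi(\Sigma)/2$.
\item If $h\in G$ has infinite order and $G'=G\star_{h=g^N}\langle g\rangle$, then $\scl_{G'}(c)=\scl_G(c)$ for every chain $c$ in $G$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) and (2) see \cite[Proposition 2.80 and Chapter 4]{Cal}. By \cite[Theorem 6.2]{CHgog}, the stable commutator length of $c$ in an amalgam $G\star_CB$ is the infimum of $\scl_G(c+e)+\scl_B(-e)$ over real chains $e$ in $C$. In (3) the second term is finite only if $e$ is equivalent to zero.
\end{proof}

\subsection{Quasimorphisms}
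A function $\phi\colon G\to\R$ is a \emph{quasimorphism} if its defect $D(\phi)=\sup|\phi(gh)-\phi(g)-\phi(h)|$ is finite. Its homogenization $\bar\phi(g)=\lim\phi(g^n)/n$ has defect at most $2D(\phi)$ and takes equal values on equivalent chains. Bavard's inequality \cite{Bavard}, \cite[Theorem 2.79]{Cal} therefore gives
\begin{equation}\label{eq:bavard}
\scl_G(c)\ge\frac{|\bar\phi(c)|}{4D}\qquad\text{whenever } D(\phi)\le D \text{ and } D>0.
\end{equation}

\subsection{Special cube complexes}\label{subsec:special}
Let $\Arm(\Gamma)$ be the right-angled Artin group of a finite graph $\Gamma$. We say that two generators \emph{commute} only if they are adjacent in $\Gamma$, and in particular distinct.

Consider a connected graph whose edges are oriented and labelled by generators, subject to two conditions.
\begin{itemize}
\item Each vertex has at most one incoming and at most one outgoing edge with a given label.
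\item Any two half-edges at a vertex with commuting labels form a corner of a closed path of length $4$ that reads the corresponding commutator.
\end{itemize}
Fill in a cube for every set of half-edges at a vertex with pairwise commuting labels. We call the result a \emph{$\Gamma$-complex}. The $\Gamma$-complexes are exactly the connected cube complexes with a local isometry to the Salvetti complex of $\Gamma$. So the compact ones are the compact $A$-special complexes of \cite{HW}. Subdividing makes them $C$-special, so our examples apply to both forms of the conjecture.

If $X$ is a $\Gamma$-complex, then reading labels embeds $\pi_1X$ in $\Arm(\Gamma)$. The universal cover $\widetilde X$ is a convex subcomplex of the CAT(0) cube complex of $\Arm(\Gamma)$, whose vertices are the group elements. Hyperplanes inherit labels, and crossing hyperplanes have commuting labels.

For a set $\Lambda$ of generators, let $X[\Lambda]$ be the subcomplex consisting of all vertices and of the cubes with all labels in $\Lambda$. Its components are locally convex, hence aspherical and $\pi_1$-injective.

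\subsection{Pure elements}\label{subsec:pure}
A nontrivial element $p\in\Arm(\Gamma)$ can be written as $x\bar px^{-1}$ with $\bar p$ cyclically reduced. Put $\|p\|=|\bar p|$. We call $p$ \emph{pure} if the set $\supp(\bar p)$ of generators in $\bar p$ is connected under the relation of not commuting, and \emph{primitive} if it is not a proper power.

By Servatius \cite{Servatius}, a cyclically reduced element is a product $\bar p_1^{e_1}\cdots\bar p_r^{e_r}$ of positive powers of primitive pure elements with disjoint, mutually commuting supports. Conjugating, we obtain the \emph{primitive pure factors} of any element. Two primitive pure elements with a common positive power are equal. No nontrivial element is conjugate to its inverse, since $\Arm(\Gamma)$ is bi-orderable \cite{DT}.

An \emph{axis} of $p$ is a bi-infinite geodesic edge path through the vertices $x\bar p^n$. Let $\Hcl(p)$ be the set of hyperplanes that it crosses; this does not depend on the axis. Write $u<w$ if $u$ and $w$ are disjoint and $u$ is crossed first. This is a $p$-invariant partial order. Incomparable hyperplanes cross, and if $u<w<u'$ then $w$ separates $u$ from $u'$.

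Now let $p$ be pure and $u\in\Hcl(p)$. Since the support is connected, every $w\in\Hcl(p)$ satisfies $p^{-j}w<u<p^jw$ for large $j$. After finitely many interchanges of commuting letters, the axis therefore passes through a vertex $x_u(p)$ beyond which it crosses exactly
$$\Hcl_u(p)=\{w\in\Hcl(p)\mid w\ge u\}.$$
This vertex is an endpoint of an edge dual to $u$. The element $p_u=x_u(p)^{-1}p\,x_u(p)$ is cyclically reduced, and its letters correspond to $\Hcl_u(p)\setminus p\Hcl_u(p)$.

The following fact is standard.

\begin{lemma}\label{lem:powers}
Let $X$ be a compact $\Gamma$-complex and let $G=\pi_1X$. Every primitive pure factor of an element $g\in G$ has a positive power in $G$ and an axis in $\widetilde X$.
\end{lemma}
\begin{proof}
Take a vertex $x_0\in\widetilde X$ and write $x_0^{-1}gx_0$ as a reduced word $k\bar gk^{-1}$ with $\bar g$ cyclically reduced. By convexity, $x=x_0k$ lies in $\widetilde X$. If $p=x\bar px^{-1}$ is a primitive pure factor, then $\bar p^n$ is a prefix of $\bar g^n$. Hence $p^nx\in\widetilde X$ for all $n\ge0$. Two of these vertices lie in the same $G$-orbit, so a power of $p$ lies in $G$, and the axis through $x$ lies in $\widetilde X$.
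\end{proof}

\section{Gaps for special groups}\label{sec:gap}

In this section $X$ is a compact $\Gamma$-complex of dimension $d$, and $G=\pi_1X\le\Arm(\Gamma)$. We show that $2d$ periods of an axis determine a primitive pure element among those that are no longer. We then count copies of these periods.

\subsection{Overlaps of axes}

\begin{lemma}\label{lem:antichain}
Let $p$ be pure with an axis in $\widetilde X$, and let $u\in\Hcl(p)$. Then every $w\in\Hcl_u(p)\setminus p\Hcl_u(p)$ satisfies $w\le p^{2d-1}u$.
\end{lemma}
\begin{proof}
For $z\in\Hcl(p)$ put
$$\alpha(z)=\max\{j\mid p^ju\le z\},\qquad\beta(z)=\max\{j\mid p^jw\le z\}.$$
Both functions are order preserving, and both increase by $1$ when $p$ is applied. So $\theta=\alpha-\beta$ is constant on $\langle p\rangle$-orbits.

If the labels of $z$ and $z'$ are equal or do not commute, then all their translates are comparable. After translating $z'$ we have $z\le z'\le pz$. Then $\alpha(z')-\alpha(z)$ and $\beta(z')-\beta(z)$ lie in $\{0,1\}$, so $|\theta(z')-\theta(z)|\le1$. As $p$ is pure, the image of $\theta$ is an interval of integers.

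Let $D=-\beta(u)$, so that $w\le p^Du$. We have $\theta(w)=0$ and $\theta(u)=D$. For each integer $i$ with $0\le2i\le D$, choose $z_i$ with $\theta(z_i)=2i$, and translate it so that $\alpha(z_i)=i$ and $\beta(z_i)=-i$. The $z_i$ are pairwise incomparable, so they pairwise cross. They all meet the convex subcomplex $\widetilde X$, so by the Helly property they cross a common cube of $\widetilde X$. Hence $\lfloor D/2\rfloor+1\le d$, that is, $D\le2d-1$.
\end{proof}

The next lemma is a partially commutative form of the theorem of Fine and Wilf \cite{FW}. That theorem says that two sequences with periods $n$ and $n'$ coincide if they agree in $n+n'-1$ consecutive places.

\begin{lemma}\label{lem:FW}
Let $p,q$ be cyclically reduced pure elements with $|q|\le|p|$. If $p^2$ is a prefix of a positive power of $q$, then $p^k=q^l$ for some $k,l\ge1$.
\end{lemma}
\begin{proof}
We have $\supp(p)\subset\supp(q)$, and the claim is clear if $\supp(q)$ is a single generator. Write $|p|_a$ for the number of letters $a^{\pm1}$ in $p$. Some $a\in\supp(p)$ satisfies $|q|_a\le|p|_a$.

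Let $b\ne a$ be a generator in $\supp(q)$ that does not commute with $a$. Delete all letters other than $a^{\pm1},b^{\pm1}$ from the infinite words $p^\infty$ and $q^\infty$, and cut the results into blocks after each letter $a^{\pm1}$. From the second block on, the two sequences of blocks have periods $|p|_a$ and $|q|_a$. Their first $2|p|_a$ blocks agree. By the theorem of Fine and Wilf, the two infinite words are equal. Comparing frequencies gives
$$|q|_b/|q|_a=|p|_b/|p|_a.$$
So $b\in\supp(p)$ and $|q|_b\le|p|_b$, and we may repeat the argument with $b$ in place of $a$.

Since $q$ is pure, we reach all of $\supp(q)$. Thus there are $k,l\ge1$ with $k|p|_b=l|q|_b$ for all $b$, and the words $p^k$ and $q^l$ have the same projection to each pair of non-commuting generators. Such words differ by interchanges of commuting letters \cite{CP}.
\end{proof}

\begin{proposition}\label{prop:overlap}
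Let $p,q$ be primitive pure elements with $\|q\|\le\|p\|$, and suppose that $p$ has an axis in $\widetilde X$. Let $u\in\Hcl(p)$. If an axis of $q$ crosses $u$ and later crosses $p^{2d}u$, then $q=p$.
\end{proposition}
\begin{proof}
Let $I$ consist of $u$, $p^{2d}u$ and the hyperplanes that separate them. Then $I$ is a downward closed subset of both $\Hcl_u(p)$ and $\Hcl_u(q)$. The two axes induce the same partial order on $I$ and cross its members in the same directions. So the word read along $I$ is a common prefix of $p_u^\infty$ and $q_u^\infty$.

By Lemma \ref{lem:antichain}, $I$ contains $\Hcl_u(p)\setminus p^2\Hcl_u(p)$. Hence $p_u^2$ is a prefix of a power of $q_u$, and Lemma \ref{lem:FW} gives $p_u^k=q_u^l$.

It remains to compare $x=x_u(p)$ and $x'=x_u(q)$. These vertices are adjacent to $u$ and lie on the same side of it, so any hyperplane $z$ separating them crosses $u$. Thus $z$ belongs to neither $\Hcl_u(p)$ nor $\Hcl_u(q)$, and the two rays that start at $x$ and $x'$ stay on opposite sides of $z$. Every member of $I$ meets both rays, so it crosses $z$. Therefore the label of $z$ commutes with all of $\supp(p_u)$.

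It follows that $x^{-1}x'$ commutes with $p_u$. So $q^l=x'p_u^kx'^{-1}=p^k$, and $q=p$ by primitivity.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:gap} and Corollary \ref{cor:index}}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma \ref{lem:powers}, there is $k\ge1$ such that $G$ contains the $k$-th powers of all primitive pure factors of the terms of $c$. Collecting terms, we see that $k\cdot c$ is equivalent in $G$ to a chain
$$\sum_{j=1}^r m_j\cdot p_j^k,\qquad m_j\in\Z\setminus\{0\},$$
where the $p_j$ are primitive pure factors and no $p_j$ is $G$-conjugate to $p_i^{\pm1}$ for $i\ne j$. If $r=0$, then $c$ is equivalent to zero. Otherwise assume that $p=p_1$ has the largest value of $\|p_j\|$.

Fix $u\in\Hcl(p)$. The hyperplanes with the same label as $u$ are pairwise disjoint, so they are the edges of a tree $T$ on which $\Arm(\Gamma)$ acts. If $\Hcl(q)$ contains such hyperplanes, then they form the axis of $q$ in $T$; otherwise $q$ fixes a vertex. Let $\sigma\subset T$ be the oriented segment from the midpoint of $u$ to the midpoint of $p^{2d}u$.

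We use the counting quasimorphism of $\sigma$, as in \cite{Brooks,CFL}. For $y,y'\in T$, let $\nu(y,y')$ be the largest number of $G$-translates of $\sigma$ with disjoint interiors that lie in $[y,y']$ and point towards $y'$. Fix a vertex $o$ and put
$$\phi(g)=\nu(o,go)-\nu(go,o).$$
If $y''\in[y,y']$, then $\nu(y,y')-\nu(y,y'')-\nu(y'',y')\in\{0,1\}$. Cutting the three sides of a tripod at its centre therefore shows that $D(\phi)\le3$.

Suppose that a $G$-translate of $\sigma$ lies in the axis of $p_j^{\epsilon}$, where $\epsilon=\pm1$, and points in its direction. By Proposition \ref{prop:overlap}, a $G$-conjugate of $p_j^\epsilon$ equals $p$. So $j=1$ and $\epsilon=1$. Hence $\bar\phi(p_j^k)=0$ for $j\ne1$, and no translate of $\sigma$ points backwards along the axis of $p$.

If $p\in G$, then the translates $p^{2dn}\sigma$ give $\bar\phi(p)\ge1/(2d)$. In general $p$ need not lie in $G$, so we enlarge the family being counted: we count the $G$-translates of all the segments $p^n\sigma$, $n\in\Z$. This family is still $G$-invariant, so $D(\phi)\le3$ still holds. The preceding paragraph is unchanged, because Proposition \ref{prop:overlap} applies to each $p^nu$. With this definition of $\phi$ we have $\bar\phi(p^k)\ge k/(2d)$, and therefore
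$$|\bar\phi(c)|=\frac{|m_1|\,\bar\phi(p^k)}k\ge\frac1{2d}.$$
Now \eqref{eq:bavard} gives $\scl_G(c)\ge1/(24d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
By Proposition \ref{prop:scl}(1), the subgroup has an integral chain of stable commutator length $k\cdot\scl_G(c)>0$. Apply Theorem \ref{thm:gap}.
\end{proof}

\section{Special groups from opposite paths}\label{sec:roots}

Fix $N\ge2$ and put $m=2N+2$. Let $\Gamma$ be the graph with vertices $v_0,\dots,v_m,y,s,t$ and exactly the following commutations:
\begin{itemize}
\item $v_i$ commutes with $v_j$ when $|i-j|\ge2$;
\item $t$ commutes with $y$ and with every $v_i$ except $v_m$;
\item $s$ commutes with $y$ and with every $v_i$ except $v_0$.
\end{itemize}
We construct a compact $\Gamma$-complex $X$ with fundamental group $H_N$.

\subsection{Height functions}
A \emph{height function} is a vector $\eta\in\Z^{m+1}$ with $\eta_i-\eta_{i+1}\in\{0,1\}$ for $0\le i<m$. Draw an edge labelled $v_i$ from $\eta$ to $\eta'$ if $\eta'$ is obtained from $\eta$ by raising the $i$-th coordinate by $1$. Whether a coordinate can be raised or lowered depends only on it and its two neighbours, so the two conditions of Section \ref{subsec:special} hold. Let $\Omega$ be the resulting cube complex.

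The group $\Z$ acts freely on $\Omega$ by adding constants. The quotient $Z_0=\Omega/\Z$ is compact. Put $g=v_0v_1\cdots v_m$.

\begin{lemma}\label{lem:heights}\leavevmode
\begin{enumerate}
\item Any two height functions are joined by a path that changes only the coordinates in which they differ.
\item $\Omega$ is contractible, and $Z_0$ is a $\Gamma$-complex with $\pi_1Z_0=\langle g\rangle$.
\item If $\Lambda$ is a proper subset of $\{v_0,\dots,v_m\}$, then every component of $Z_0[\Lambda]$ is contractible. If $\Lambda$ omits exactly one $v_i$, then $Z_0[\Lambda]$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The minimum of two height functions is a height function, so we may assume that $\eta\ge\eta'$ and $\eta\ne\eta'$. Among the indices with $\eta_i>\eta_i'$, choose one that maximizes $2\eta_i+i$. If $\eta_{i-1}=\eta_i+1$ or $\eta_{i+1}=\eta_i$, then that neighbour would be a better choice. So $\eta_i$ can be lowered, and we conclude by induction.

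(2) For $r\in\Z$, let $w_r$ be the product, in increasing order, of the $v_i$ with $\eta_i\ge r$. Put $\pi(\eta)=g^kw_{k+1}w_{k+2}\cdots$ for any $k\le\eta_m$; this does not depend on $k$. Raising $\eta_i$ from $r-1$ to $r$ appends $v_i$ to $w_r$, and the later words involve only generators $v_j$ with $j\le i-2$. So it multiplies $\pi(\eta)$ on the right by $v_i$. Hence every loop in $\Omega$ reads the trivial element. By (1), $\Omega$ is connected, so it is a simply connected $\Gamma$-complex and is contractible. A path from the constant function $0$ to the constant function $1$ reads $g$.

(3) Suppose that $v_i\notin\Lambda$. A loop in $Z_0[\Lambda]$ lifts to a path in $\Omega$ along which $\eta_i$ is constant, so the lift is closed. Thus the components are simply connected, and hence contractible. Each vertex of $Z_0$ has a lift with $\eta_i=0$, so the last claim follows from (1).
\end{proof}

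\subsection{A torus of nine squares}
Call $0$, $N+1$ and $2N+2$ the \emph{marked} indices. Define $\omega_j\in\Z^3$ for $j\in\Z$ by
$$\omega_0=(0,0,0),\quad\omega_1=(1,0,0),\quad\omega_2=(1,1,0),\quad\omega_{j+3}=\omega_j+(1,1,1).$$
Let $\eta^{j,k}$ be the smallest height function whose values at the marked indices are $N\omega_j+\omega_k$. It exists because consecutive entries of this triple drop by an amount between $0$ and $N+1$. We have
\begin{equation}\label{eq:periods}
\eta^{j+3,k}=\eta^{j,k}+N,\qquad\eta^{j,k+3}=\eta^{j,k}+1.
\end{equation}

Give $\R^2$ and $\T=\R^2/3\Z^2$ their decompositions into unit squares, and send the vertex $(j,k)$ to $\eta^{j,k}$. Along each edge of $\R^2$ exactly one marked coordinate changes. So at least one marked coordinate is constant on the vertices of each square.

For an edge or square $\sigma$, let $\Lambda_\sigma$ consist of all $v_i$ except those for which $i$ is marked and $\eta_i$ is constant on the vertices of $\sigma$. For a vertex put $\Lambda_\sigma=\emptyset$. These are proper subsets of $\{v_0,\dots,v_m\}$. They grow with $\sigma$ and depend only on its image in $\T$. Extending over edges by Lemma \ref{lem:heights}(1), and over squares by Lemma \ref{lem:heights}(3), we obtain a map
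$$f_0\colon\T\to Z_0\qquad\text{with}\qquad f_0(\sigma)\subset Z_0[\Lambda_\sigma]\text{ for every cell }\sigma.$$

Let $\lambda$ and $\mu$ be the horizontal and vertical circles through $(0,0)$. By \eqref{eq:periods}, they map to $g^N$ and $g$. Let $V$ be the solid torus with boundary $\T$ and meridian $\lambda\mu^{-N}$. Then $f_0$ extends to a homotopy equivalence $V\to Z_0$.

The circle $\lambda$ consists of three edges $e_0,e_1,e_2$, where $e_j$ runs from $(j,0)$ to $(j+1,0)$. Note that
\begin{equation}\label{eq:omit}
v_m\notin\Lambda_{e_0}\cup\Lambda_{e_1},\qquad v_0\notin\Lambda_{e_2}.
\end{equation}

\subsection{Doubling}\label{subsec:doubling}
Form $Z$ from $Z_0$ by adding one edge, labelled $y$, from $f_0(2,0)$ to $f_0(0,0)$. These vertices are distinct, since $\eta^{2,0}$ is not constant. Let $Z_t$ and $Z_s$ be the subcomplexes of $Z$ that omit the labels $v_m$ and $v_0$, respectively.

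Take four copies $Z\times\{0,1\}^2$. For every vertex $z$ of $Z$ and $\epsilon\in\{0,1\}$, add a $t$-edge from $(z,0,\epsilon)$ to $(z,1,\epsilon)$ and an $s$-edge from $(z,\epsilon,0)$ to $(z,\epsilon,1)$. The two conditions of Section \ref{subsec:special} hold, since $y$ commutes with no $v_i$ and the new edges are present at every vertex. Let $X$ be the resulting compact $\Gamma$-complex.

As $s$ and $t$ do not commute, $X$ is a cycle of four copies of $Z$, joined alternately by $Z_t\times[0,1]$ and $Z_s\times[0,1]$. At most $N+2$ of the $v_i$ commute pairwise, so
\begin{equation}\label{eq:dim}
\dim X\le N+3.
\end{equation}

We now repeat the construction in dimension two. Let $\Theta$ be the graph obtained from $\lambda$ by adding an edge $e_y$ from $(2,0)$ to $(0,0)$. It contains the circles
$$\theta_t=e_0\cup e_1\cup e_y,\qquad\theta_s=e_2\cup e_y.$$
Let $\Sigma$ be the cycle of four copies of $\Theta$, joined alternately by $\theta_t\times[0,1]$ and $\theta_s\times[0,1]$. A copy of $\Theta$ together with the two adjacent half-cylinders is a pair of pants, one of whose boundary curves is $\lambda$. Neighbouring pairs of pants are mirror images. So $\Sigma$ is a torus with four holes, bounded by the four copies of $\lambda$.

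Let $\Sigma^+$ be obtained by attaching a copy of $V$ along each copy of $\lambda$. The map $V\to Z_0$, together with the map from $e_y$ to the $y$-edge, induces a map $\Sigma^+\to X$.

\begin{lemma}\label{lem:equivalence}
The map $\Sigma^+\to X$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:heights}(3), each of $Z_t$ and $Z_s$ is a contractible complex with the $y$-edge attached. By \eqref{eq:omit}, the circles $\theta_t$ and $\theta_s$ map into them, and each runs over the $y$-edge once. So these two maps are homotopy equivalences, as is $V\cup e_y\to Z$. Our map is thus a map of graphs of spaces that is a homotopy equivalence on every vertex space and every edge space.
\end{proof}

\subsection{Proof of Theorem \ref{thm:roots}}

\begin{proof}
The group $G_N$ is torsion-free. It is hyperbolic by \cite{BF}, since $\langle[a,b]\rangle$ is malnormal in the free group. Let $H_N$ be the kernel of the map $G_N\to\Z/4$ with $a\mapsto1$ and $b,g\mapsto0$. The corresponding cover of the one-holed torus is a torus with four holes, and $H_N$ is obtained from its fundamental group by adjoining an $N$-th root to each boundary curve. Hence $H_N\cong\pi_1\Sigma^+\cong\pi_1X$ is compact special.

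Let $c_N$ be the sum of the four roots, oriented compatibly with $\partial\Sigma$. Then $N\cdot c_N$ is equivalent to $\partial\Sigma$. Proposition \ref{prop:scl}(2) and (3) give
\begin{equation}\label{eq:value}
\scl_{H_N}(c_N)=\frac{-\chi(\Sigma)}{2N}=\frac2N.
\end{equation}
By Theorem \ref{thm:gap}, a compact special complex of dimension $d$ with this fundamental group has $1/(24d)\le2/N$.

Finally, subdivide each petal of a rose on $a,b$ into $N$ edges, and take a cylinder of $4N$ squares. Attach one end along $[a,b]$, and wrap the other end $N$ times around a circle of length $4$. All vertex links have girth at least $4$, and the fundamental group is $G_N$. A fourfold cover is the required square complex.
\end{proof}

\section{Closed hyperbolic $3$-manifolds}\label{sec:manifolds}

\subsection{A special reflection trick}

\begin{definition}\label{def:tame}
Let $K$ be a regular CW complex and $X$ a $\Gamma$-complex. A map $f\colon K\to X$ is \emph{tame} if there are sets of generators $\Lambda_\sigma$, one for each closed cell $\sigma$ of $K$, such that
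\begin{itemize}
\item $\Lambda_\sigma\subset\Lambda_{\sigma'}$ whenever $\sigma\subset\sigma'$, and
\item $f(\sigma)$ lies in a contractible component $Y_\sigma$ of $X[\Lambda_\sigma]$.
\end{itemize}
\end{definition}

In this situation $Y_\sigma\subset Y_{\sigma'}$ whenever $\sigma\subset\sigma'$.

Let $M$ be a compact connected orientable $3$-manifold with a regular CW structure on its nonempty boundary. By \cite[Proposition 2.1]{Dran}, the barycentric subdivision of $\partial M$ has a further subdivision $T$ that is flag and has no induced $4$-cycle. Let $I$ be its vertex set, and let $D_i\subset\partial M$ be the $2$-cell dual to $i\in I$. For nonempty $\tau\subset I$, the intersection $D_\tau=\bigcap_{i\in\tau}D_i$ is a cell if $\tau$ spans a simplex, and is empty otherwise.

Take one copy of $M$ for each element of $(\Z/2)^I$, and glue two copies along $D_i$ whenever their indices differ exactly in the $i$-th coordinate. The result $\widehat M$ is a closed orientable $3$-manifold that retracts onto $M$. This is Davis' reflection trick \cite[Section 11.1]{Davis}.

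\begin{proposition}\label{prop:reflection}
Let $f\colon M\to X$ be a homotopy equivalence to a compact $\Gamma$-complex, and suppose that $f|_{\partial M}$ is tame. Then $\widehat M$ is homotopy equivalent to a compact special cube complex of dimension at most $\dim X+3$.
\end{proposition}
\begin{proof}
For $i\in I$, let $\sigma(i)$ be the smallest cell of the original CW structure that contains $i$. Write $\Lambda_i=\Lambda_{\sigma(i)}$ and $Y_i=Y_{\sigma(i)}$. A simplex $\tau$ of $T$ lies in a barycentric simplex, so the cells $\sigma(i)$ with $i\in\tau$ are nested. Hence $Y_\tau=\bigcap_{i\in\tau}Y_i$ is one of the $Y_i$, and it is contractible. Put $Y_\emptyset=X$.

Enlarge $\Gamma$ to $\widehat\Gamma$ by generators $r_i$, $i\in I$. The generator $r_i$ commutes with the members of $\Lambda_i$, with the $r_j$ for $j$ adjacent to $i$ in $T$, and with nothing else. Start from $X\times\{0,1\}^I$. For every vertex $x\in Y_i$ and every $\epsilon$ with $\epsilon_i=0$, add an $r_i$-edge that starts at $(x,\epsilon)$ and changes $\epsilon_i$ to $1$.

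An edge at $x\in Y_i$ with label in $\Lambda_i$ has its other endpoint in $Y_i$, because $Y_i$ is a whole component of $X[\Lambda_i]$. So it spans a square with the $r_i$-edge. Two new edges at a vertex also lie in a closed path of length $4$ reading their commutator. We therefore obtain a compact $\widehat\Gamma$-complex $\widehat X$. Since $T$ is flag,
$$\widehat X=\bigcup_\tau\,Y_\tau\times[0,1]^\tau\times\{0,1\}^{I\setminus\tau}\subset X\times[0,1]^I,$$
where $\tau$ runs over the simplices of $T$, including the empty one. In particular $\dim\widehat X\le\dim X+3$.

The group $(\Z/2)^I$ acts on the space $\widehat X$ by reflecting the coordinates. A strict fundamental domain is $X'=\widehat X\cap(X\times[0,\frac12]^I)$, which deformation retracts to $X$. Let $X'_\tau\subset X'$ be the set where the coordinates in $\tau$ equal $\frac12$. It is empty unless $\tau$ is a simplex, and in that case shrinking the other coordinates to $0$ retracts it to a copy of $Y_\tau$. So $X'_\tau$ is contractible for every nonempty simplex $\tau$.

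By induction on the dimension of the dual cells, there is a map $\psi\colon\partial M\to X'$ with $\psi(D_\tau)\subset X'_\tau$ for all $\tau$. An original cell $\sigma$ is covered by the $D_i$ with $i\in\sigma$, and $Y_i\subset Y_\sigma$ for these $i$. So the projection of $\psi$ to $X$ sends $\sigma$ into $Y_\sigma$, as $f$ does. Since the $Y_\sigma$ are contractible, the two maps are homotopic, by induction on cells. By homotopy extension, $f$ is homotopic in $X'$ to a map $f'\colon M\to X'$ that extends $\psi$.

Applying $f'$ on each copy of $M$ gives a map $\widehat M\to\widehat X$. The two spaces are covered by the copies of $M$ and of $X'$, and the intersections of several copies are the $D_\tau$ and the $X'_\tau$. The map is a homotopy equivalence on each member of the cover and on each intersection, so it is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{lem:atoroidal}
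If $H=\pi_1M$ is torsion-free and does not contain $\Z^2$, then $\pi_1\widehat M$ does not contain $\Z^2$.
\end{lemma}
\begin{proof}
Let $\widetilde T$ be the preimage of $T$ in the universal cover of $M$, and let $W$ be the right-angled Coxeter group on its $1$-skeleton. Then $\pi_1\widehat M$ is a subgroup of $W\rtimes H$ \cite[Section 11.1]{Davis}. A $4$-cycle in $\widetilde T$ projects to a $4$-cycle in $T$, which bounds two triangles, and these lift. So $\widetilde T$ has no induced $4$-cycle. By Moussong's theorem \cite[Section 12.6]{Davis}, $W$ does not contain $\Z^2$.

Suppose that $\Z^2\le W\rtimes H$. Its projection to $H$ is not injective, so it contains a nontrivial element $w\in W$. If $h$ lies in the projection, then $h(w)$ is conjugate to $w$ in $W$. Hence $h$ preserves the support of the cyclically reduced conjugates of $w$, which is a nonempty finite set of vertices of $\widetilde T$. As $H$ is torsion-free and acts freely, $h=1$. Thus $\Z^2\le W$, a contradiction.
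\end{proof}

\subsection{Proof of Theorem \ref{thm:manifolds}}

\begin{proof}
We thicken the space $\Sigma^+$ of Section \ref{subsec:doubling}. Replace $\Sigma$ by $\Sigma\times[0,1]$. In the boundary of each solid torus $V$, replace $\lambda$ by an annulus $\lambda\times[0,1]$, and glue along these annuli. The result is a compact orientable $3$-manifold $M_N$. Collapsing the intervals and applying Lemma \ref{lem:equivalence} gives a homotopy equivalence $f\colon M_N\to X$.

The boundary of $M_N$ consists of two copies of $\Sigma$ and four copies of $\T$ cut open along $\lambda$. It is a regular CW complex made of squares, and this complex does not depend on $N$.

We check that $f|_{\partial M_N}$ is tame. For the cells that come from $\T$, use the sets $\Lambda_\sigma$ already defined; the components $Y_\sigma$ are contractible by Lemma \ref{lem:heights}(3). For $e_y$ use $\{y\}$; the component is a single edge with distinct endpoints. The remaining cells have the form $\sigma\times[0,1]$, where $\sigma$ is a cell of $\theta_t$ or of $\theta_s$. For these use $\Lambda_\sigma\cup\{t\}$ or $\Lambda_\sigma\cup\{s\}$, respectively. By \eqref{eq:omit}, the added generator commutes with all of $\Lambda_\sigma$. So the component is $Y_\sigma\times[0,1]$, which is contractible.

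Form $\widehat M_N$ using one triangulation $T$ for all $N$. Proposition \ref{prop:reflection} and \eqref{eq:dim} give (2). Since $\widehat M_N$ retracts onto $M_N$, equation \eqref{eq:value} gives (3).

By (2), the manifold $\widehat M_N$ is aspherical. By Lemma \ref{lem:atoroidal}, its fundamental group does not contain $\Z^2$. It is therefore hyperbolic, by geometrization \cite[Chapter 1]{AFW}.

The only step in the construction of the manifold that depends on $N$ is the choice of the meridian $\lambda\mu^{-N}$ of $V$. So the $\widehat M_N$ are Dehn fillings of one compact manifold, obtained by drilling out the cores of all copies of $V$. Dehn filling does not increase simplicial volume, so their volumes are bounded \cite[Sections 6.2 and 6.5]{Thurston}.

By (3) and Theorem \ref{thm:gap}, each homeomorphism type occurs for only finitely many $N$. There are only finitely many closed hyperbolic $3$-manifolds with volume bounded above and systole bounded below \cite[Section 5.11]{Thurston}. Hence the systoles tend to zero.
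\end{proof}

\begin{remark}
The least degree of a special cover is nevertheless unbounded, even at bounded volume, for an elementary reason. Perform $1/n!$ surgery on the figure-eight knot, with $n\ge2$. A homomorphism from the resulting group to the symmetric group on $n$ letters kills the $n!$-th power of the longitude. It therefore kills the meridian and is trivial. So this hyperbolic homology sphere has no proper connected cover of degree at most $n$. Its group is perfect, whereas every nontrivial finitely generated subgroup of a right-angled Artin group maps onto $\Z$.
\end{remark}

\section{Gaps for elements in right-angled Coxeter groups}\label{sec:coxeter}

We construct an element that is conjugate to its inverse once either end of an opposite path is deleted, but not before. The four-term estimate below is the one used for chains in \cite[Section 6.3]{CH}.

Let $n\ge1$ and $m=6n$. In $\Crm(\Delta_m)$, consider the involutions $\alpha=v_2v_4\cdots v_{m-2}$ and $\beta=v_1v_3\cdots v_{m-1}$, and put
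$$g=(v_0\alpha)\cdot\beta\cdot(\alpha v_m)\cdot\beta\cdot\alpha\cdot\beta.$$
We call the six factors \emph{layers}. Each layer is a product of commuting generators.

\begin{lemma}\label{lem:small}
We have $\scl_{\Crm(\Delta_m)}(g)\le1/n$.
\end{lemma}
\begin{proof}
The word $g^n$ has $m$ layers. For $1\le r\le m$, write the $r$-th layer as $L_rR_r$, where $L_r$ involves only $v_0,\dots,v_{m-r}$ and $R_r$ involves only $v_{m-r+1},\dots,v_m$. Then $R_r$ commutes with $L_{r'}$ for $r'>r$. So $g^n=LR$, where $L=L_1\cdots L_m$ does not involve $v_m$ and $R=R_1\cdots R_m$ does not involve $v_0$.

Let $g_1$, $g_2$ and $g_3$ be the images of $g$ under the retractions that kill $v_0$, both $v_0$ and $v_m$, and $v_m$, respectively. Then
$$g_1^n=L'R,\qquad g_2^n=L'R',\qquad g_3^n=LR'$$
for suitable $L',R'$. Hence $g^ng_1^{-n}g_2^ng_3^{-n}=1$. This relation gives a sphere with four holes that is admissible of degree $n$, so $\scl(g-g_1+g_2-g_3)\le1/n$.

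Each $g_i$ is conjugate to the product of the involution $\beta\alpha\beta\alpha\beta$ with one of the involutions $\alpha v_m$, $\alpha$, $v_0\alpha$. So each $g_i$ is conjugate to its inverse, and $\scl(g_i)=0$.
\end{proof}

\begin{lemma}\label{lem:chiral}
The element $g$ is not conjugate to $g^{-1}$.
\end{lemma}
\begin{proof}
Number the layers of the bi-infinite word $\cdots ggg\cdots$ by $r\in\Z$, so that $v_0$ occurs in the layers $r\equiv0\pmod6$ and $v_m$ in the layers $r\equiv2\pmod6$. For $0<i<m$, the letter $v_i$ occurs in the layers $r\equiv i\pmod2$. Consecutive occurrences of a generator are separated by a generator that does not commute with it, so $g$ is cyclically reduced.

Conjugate cyclically reduced words differ by cyclic permutations and interchanges of commuting letters \cite[Lemma 3.2]{CH}. If $g$ were conjugate to $g^{-1}$, we would therefore have a label-preserving bijection of the letters of the bi-infinite word that reverses the order of any two letters with equal or non-commuting labels.

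For $0<i<m$, this bijection acts on the occurrences of $v_i$ by $r\mapsto k_i-r$ for some $k_i$. An occurrence of $v_{i\pm1}$ in layer $r$ lies between the occurrences of $v_i$ in layers $r-1$ and $r+1$, so it is also sent to layer $k_i-r$. Thus a single $k$ serves all generators. Looking at $v_0$ gives $k\equiv0\pmod6$, and looking at $v_m$ gives $k\equiv4\pmod6$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coxeter}]
Take $n=\lfloor\Delta(\Gamma)/6\rfloor$. Then $\Crm(\Delta_m)$ is a retract of $\Crm(\Gamma)$, so $g$ has the same stable commutator length in both groups. Lemma \ref{lem:small} gives the upper bound. By \cite[Corollary 6.18]{CH}, an element of $\Crm(\Delta_m)$ that is not conjugate to its inverse has stable commutator length at least $1/(12(m+2))$. So Lemma \ref{lem:chiral} gives the lower bound.
\end{proof}

\begin{thebibliography}{AFW15}

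\bibitem[Ago13]{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[AFW15]{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem[Bav91]{Bavard} C.~Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. (2) 37 (1991), 109--150.

\bibitem[BF92]{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum, 43 (1996), 783--788.

\bibitem[Bro81]{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, in Riemann surfaces and related topics, Ann. of Math. Stud. 97, 1981, 53--63.

\bibitem[Cal09]{Cal} D.~Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem[CF10]{CF} D.~Calegari and K.~Fujiwara, \emph{Stable commutator length in word-hyperbolic groups}, Groups Geom. Dyn. 4 (2010), 59--90.

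\bibitem[CH19]{CHgog} L.~Chen and N.~Heuer, \emph{Spectral gap of scl in graphs of groups and 3-manifolds}, arXiv:1910.14146; numbering as quoted in \cite{CH}.

\bibitem[CH20]{CH} L.~Chen and N.~Heuer, \emph{Stable commutator length in right-angled Artin and Coxeter groups}, arXiv:2012.04088.

\bibitem[CH26]{CHorb} L.~Chen and N.~Heuer, \emph{Uniform spectral gap of scl in 2-orbifolds}, arXiv:2604.21059.

\bibitem[CFL16]{CFL} M.~Clay, M.~Forester and J.~Louwsma, \emph{Stable commutator length in Baumslag--Solitar groups and quasimorphisms for tree actions}, Trans. Amer. Math. Soc. 368 (2016), 4751--4785.

\bibitem[CP85]{CP} R.~Cori and D.~Perrin, \emph{Automates et commutations partielles}, RAIRO Inform. Th\'eor. 19 (1985), 21--32.

\bibitem[Dav08]{Davis} M.~W.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Dra99]{Dran} A.~N.~Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.

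\bibitem[DT92]{DT} G.~Duchamp and J.-Y.~Thibon, \emph{Simple orderings for free partially commutative groups}, Internat. J. Algebra Comput. 2 (1992), 351--355.

\bibitem[FFT19]{FFT} T.~Fern\'os, M.~Forester and J.~Tao, \emph{Effective quasimorphisms on right-angled Artin groups}, Ann. Inst. Fourier 69 (2019), 1575--1626.

\bibitem[FW65]{FW} N.~J.~Fine and H.~S.~Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem[HW08]{HW} F.~Haglund and D.~T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[Heu19]{Heuer} N.~Heuer, \emph{Gaps in scl for amalgamated free products and RAAGs}, Geom. Funct. Anal. 29 (2019), 198--237.

\bibitem[Ser89]{Servatius} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.

\bibitem[Thu80]{Thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1980.

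\end{thebibliography}

\end{document}
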